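\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}\newcommand{\bg}{\mathbf g}
\newcommand{\bl}{\mathbf l}\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bS}{\mathbf S}\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
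\newcommand{\bM}{\mathbf M}\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\tu}{\tilde{\mathbf u}}\newcommand{\tf}{\tilde{\mathbf f}}
\newcommand{\cT}{\mathcal T}\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Admissible domains for systems with symmetric gradients]{A characterization of the domains with global regularity for systems with $p$-structure depending on the symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for systems with $(p,\delta)$-structure depending on the symmetric gradient, for $1<p<\infty$, $\delta\ge0$ and $n\ge3$. Among the bounded domains with H\"older continuous normal, we determine exactly those in which $\bF(\bD\bu)\in W^{1,2}$ for all right-hand sides in a scale-invariant class. The condition is a Morrey bound for the $W^{1/2,2}$-seminorm of the normal. It is the same for all $p$, $\delta$ and all stress tensors, and it is strictly weaker than the multiplier condition of the linear $L^2$-theory.
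\end{abstract}
\maketitle

\section{Introduction}

We consider the boundary value problem
\begin{equation}\label{eq}
\begin{aligned}
-\divo\bS(\bD\bu)&=\bff&&\text{in }\Omega,\\
\bu&=\mathbf 0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge3$. Here $\bD\bu$ is the symmetric gradient and $\bS$ has $(p,\delta)$-structure, the model being $\bS(\bD\bu)=(\delta+|\bD\bu|)^{p-2}\bD\bu$. The system governs the displacement in the deformation theory of plasticity, and it is the $p$-Stokes system without pressure and incompressibility. Its natural second-order regularity is expressed by
\[
\bF(\bD\bu):=(\delta+|\bD\bu|)^{\frac{p-2}2}\bD\bu\in W^{1,2}(\Omega).
\]
Our aim is to decide in which domains this holds.

Near a flat boundary, for $p\le2$ and $\delta>0$, this regularity is due to Seregin and Shilkin \cite{SS}. Berselli and R\r u\v zi\v cka \cite{BR} proved it in three-dimensional $C^{2,1}$ domains for $1<p\le2$, $\delta\ge0$ and $\bff\in L^{p'}(\Omega)$, and in \cite{BR2} they treated potential operators with $p>2$, $\delta>0$. Behn and Diening \cite{BD} covered the model operator for all $p$ and $\delta$, as well as Orlicz growth, again in $C^{2,1}$ domains and with $\bff\in W^{1,p'}_0(\Omega)$. They remark that neither hypothesis should be optimal. To our knowledge these are the best global results; the recent estimates in \cite{ISSV} are interior ones. For the $p$-Laplace system with the full gradient, global estimates for the stress are known in convex domains and in domains with weak curvatures \cite{BCDM,CM}. In the linear theory, boundaries with fewer than two derivatives are handled by Sobolev multipliers (cf.~Maz'ya and Shaposhnikova \cite[Ch.~14]{MS}).

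We take the right-hand side in a space with the same scaling as the conclusion. Define $r$ by $\frac nr=1+\frac{n-2}{p'}$, that is $r=\frac{np}{n(p-1)+2-p}$, and set
\begin{equation}\label{X}
X:=\begin{cases}
L^r(\Omega)&\text{if }p<2,\\
W^{\sigma,q}(\Omega),\quad\sigma=\frac nq-\frac nr,&\text{if }p\ge2.
\end{cases}
\end{equation}
For $p\ge2$ the exponent $q\in(1,p']$ is arbitrary, subject to $\sigma q<1$. For $p<2$ we put $q=r$ and $\sigma=0$, and then $q<p'$. The numbers $r$ and $\sigma$ cannot be lowered (Remark~\ref{rem:data}). Data of this kind appear in the interior theory for the full gradient \cite{AGP,BS,CGP}. With $\bnu$ denoting the outer normal, our main result is the following.

\begin{theorem}\label{thm:MT}
Let $\bS$ have $(p,\delta)$-structure with $p\in(1,\infty)$, $\delta\in[0,\infty)$, and let $X$ be as in \eqref{X} with $q<p'$. Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain of class $C^{1,\alpha}$ for some $\alpha>0$. Then the following are equivalent.
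\begin{itemize}
\item[(i)] For every $\bff\in X$ the weak solution of \eqref{eq} satisfies $\bF(\bD\bu)\in W^{1,2}(\Omega)$.
\item[(ii)] There is a constant $C$ such that for every $\bff\in X$
\begin{equation}\label{est}
\|\bF(\bD\bu)\|_{W^{1,2}(\Omega)}^2\le C\big(\|\bff\|_X^{p'}+\delta^p\big).
\end{equation}
\item[(iii)] The normal satisfies
\begin{equation}\label{M}
\sup_{x_0\in\partial\Omega,\ \rho>0}\ \rho^{2-n}\iint_{(\partial\Omega\cap B_\rho(x_0))^2}\frac{|\bnu(x)-\bnu(y)|^2}{|x-y|^n}\,ds_x\,ds_y<\infty .
\end{equation}
\end{itemize}
In this case $C$ depends only on $\Omega$, $q$ and the characteristics of $\bS$, and for $p\le2$ we have $\bu\in W^{2,\frac{np}{n+p-2}}(\Omega)$.
\end{theorem}

For $n=3$ and $p<2$ the data space is $L^{3p/(2p-1)}(\Omega)$, which is strictly larger than $L^{p'}(\Omega)$. Condition \eqref{M} says that $\bnu$ belongs to the space $Q_{1/2}$ of \cite{EJPX} on $\partial\Omega$. In the remaining case $q=p'$ of \eqref{X} we use the stronger condition that $\bnu$ is a multiplier of $W^{1/2,2}(\partial\Omega)$.

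\begin{theorem}\label{thm:end}
Let $\bS$ and $\Omega$ be as in Theorem~\ref{thm:MT} with $p\ge2$. Assume that for all $g\in W^{1/2,2}(\partial\Omega)$
\begin{equation}\label{T}
\iint_{(\partial\Omega)^2}|g(x)|^2\,\frac{|\bnu(x)-\bnu(y)|^2}{|x-y|^n}\,ds_x\,ds_y\le C\|g\|^2_{W^{1/2,2}(\partial\Omega)} .
\end{equation}
Then \eqref{est} holds with $X=W^{\frac{p-2}p,p'}(\Omega)$, which is $L^2(\Omega)$ if $p=2$.
\end{theorem}

Together these theorems contain the main theorem of \cite{BR}. Condition \eqref{M} is strictly weaker than \eqref{T}, and it allows domains which are no better than $C^{1,\alpha}$ with $\alpha$ arbitrarily small (Remark~\ref{rem:ex}). In Theorem~\ref{thm:end} condition \eqref{M} is still necessary, by Theorem~\ref{thm:MT}, but we do not know whether \eqref{T} is necessary for every $\bS$. The case $n=2$ is not treated.

\section{Preliminaries}

\subsection{Notation}
Unless stated otherwise, constants $c,C$ depend only on $n$, $q$ and the characteristics of $\bS$, and $c_\eps$ depends also on $\eps$. They never depend on $\delta$. The symbol $\sim$ denotes two-sided bounds with such constants. We write $x=(x',x_n)$, $\nabla'$ for the gradient in $x'$, $(\nabla\bu)_{ij}=\partial_ju^i$ and $\mean g_U=\fint_Ug$. The norm of $L^q(U)$ is $\|\cdot\|_{q,U}$, and $[\,\cdot\,]_{s,q,U}$ is the Gagliardo seminorm of $W^{s,q}(U)$. A cube $U$ has side length $\ell(U)$ and concentric multiples $kU$. For a sequence $\xi=(\xi_Q)$ and $t>0$ we set $|\xi|_t=(\sum_Q|\xi_Q|^t)^{1/t}$.

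\subsection{$(p,\delta)$-structure}
For $\lambda,t\ge0$ let $\vp_\lambda(t)=\int_0^t(\delta+\lambda+s)^{p-2}s\,ds$, and let $\vp_\lambda^*$ be the conjugate function. Then
\begin{equation}\label{phi}
\vp_\lambda(t)\sim(\delta+\lambda+t)^{p-2}t^2,\qquad
\vp_\lambda^*(t)\sim\big((\delta+\lambda)^{p-1}+t\big)^{p'-2}t^2 .
\end{equation}
Hence both functions satisfy the $\Delta_2$-condition uniformly, and Young's inequality holds with a small factor in front of either of them. With $\gamma:=\min\{p,p'\}-1\in(0,1]$ we have
\begin{equation}\label{gain}
\psi_\lambda(\tau t)\le C\tau^{1+\gamma}\psi_\lambda(t)\qquad\text{for }0\le\tau\le1,\ \psi\in\{\vp,\vp^*\}.
\end{equation}

\begin{definition}\label{def}
A map $\bS\colon\R^{n\times n}\to\R^{n\times n}_\sym$ with $\bS(\bP)=\bS(\bP^\sym)$ and $\bS(\mathbf 0)=\mathbf 0$ has \emph{$(p,\delta)$-structure} if there are $\kappa_0,\kappa_1>0$ such that for all symmetric $\bP,\bQ$
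\begin{align*}
(\bS(\bP)-\bS(\bQ))\cdot(\bP-\bQ)&\ge\kappa_0\,\vp_{|\bP|}(|\bP-\bQ|),\\
|\bS(\bP)-\bS(\bQ)|&\le\kappa_1\,\vp'_{|\bP|}(|\bP-\bQ|).
\end{align*}
We call $p,\kappa_0,\kappa_1$ the \emph{characteristics} of $\bS$.
\end{definition}

The tensors of \cite[Sec.~2.2]{BR} have these properties. We need neither differentiability nor a potential. Put $\bV(\bP)=(\delta+|\bP|)^{(p-2)/2}\bP$ and $\bF(\bP)=\bV(\bP^\sym)$. The following facts (cf.~\cite{DE,DK}) are used throughout.

\begin{proposition}
For all $\bP,\bQ\in\R^{n\times n}$, $t\ge0$, $\eps>0$ and $\psi\in\{\vp,\vp^*\}$,
\begin{gather}
|\bV(\bP)-\bV(\bQ)|^2\sim\vp_{|\bP|}(|\bP-\bQ|),\label{V}\\
(\bS(\bP)-\bS(\bQ))\cdot(\bP-\bQ)\sim|\bF(\bP)-\bF(\bQ)|^2\sim\vp^*_{|\bP^\sym|}(|\bS(\bP)-\bS(\bQ)|),\label{S}\\
\psi_{|\bP|}(t)\le c_\eps\psi_{|\bQ|}(t)+\eps|\bV(\bP)-\bV(\bQ)|^2.\label{shift}
\end{gather}
\end{proposition}

Korn's inequality \cite[Thm.~6.13]{DRS} states that on a bounded John domain $U$
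\begin{equation}\label{K1}
\int_U\vp_\lambda(|\nabla\bw-\mean{\nabla\bw}_U|)\le C\int_U\vp_\lambda(|\bD\bw-\mean{\bD\bw}_U|),
\end{equation}
where $C$ also depends on the John constant. We use it only for balls, boxes and their bi-Lipschitz images, with uniform constants. If $\bw$ vanishes on a fixed proportion of $U$, then $|\mean{\nabla\bw}_U|\le C\fint_U|\nabla\bw-\mean{\nabla\bw}_U|$, and therefore
\begin{equation}\label{K2}
\int_U\vp_\lambda(|\nabla\bw|)\le C\int_U\vp_\lambda(|\bD\bw|).
\end{equation}
By extension by zero, \eqref{K2} also holds if $U$ is a cube and $\bw$ vanishes on one face. Both inequalities hold with $t^p$ in place of $\vp_\lambda(t)$. For $\bP=\mean{\bD\bw}_U$, Jensen's inequality and \eqref{V} give $|\bF(\bP)-\bF(\bQ)|^2\le C\fint_U|\bF(\bD\bw)-\bF(\bQ)|^2$ for every $\bQ$. Thus
\begin{equation}\label{K3}
\int_U\vp_{|\bP|}(|\nabla\bw-\mean{\nabla\bw}_U|)\le C\int_U|\bF(\bD\bw)-\mean{\bF(\bD\bw)}_U|^2 .
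\end{equation}

\subsection{Weak solutions and the data}
In this subsection constants depend on $\Omega$. By the Sobolev embeddings, $X\subset L^r(\Omega)\subset W^{-1,p'}(\Omega)$, and $X\subset W^{(p-2)/p,p'}(\Omega)$ if $p\ge2$. Since $\sigma q<1$, the space $C_0^\infty(\Omega)$ is dense in $X$ and
\begin{equation}\label{hardy}
\|\dist(\cdot,\partial\Omega)^{-\sigma}\bff\|_{q,\Omega}\le C\|\bff\|_X
\end{equation}
(cf.~\cite[Thms.~1.4.2.4, 1.4.4.4]{G}). For $\bff\in X$, monotone operator theory provides a unique weak solution $\bu\in W^{1,p}_0(\Omega)$ of \eqref{eq}, and
\begin{equation}\label{energy}
\|\bF(\bD\bu)\|_{2,\Omega}^2+\|\nabla\bu\|_{p,\Omega}^p\le C\cR,\qquad\cR:=\|\bff\|_X^{p'}+\delta^p .
\end{equation}
Testing the difference of two equations with the difference of the solutions shows that $\bff\mapsto\bF(\bD\bu)$ is continuous from $X$ to $L^2(\Omega)$. Consequently $\bff\mapsto\|\nabla\bF(\bD\bu)\|_{2,\Omega}\in[0,\infty]$ is lower semicontinuous on $X$.

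\begin{remark}\label{rem:data}
If $\bF(\bD\bu)\in W^{1,2}(\Omega)$, then $\bS(\bD\bu)\in L^{np'/(n-2)}(\Omega)$, and so $\bff\in W^{-1,np'/(n-2)}(\Omega)$. By the closed graph theorem and scaling, this space contains $W^{\tilde\sigma,\tilde q}(\Omega)$ only if $\tilde\sigma-n/\tilde q\ge-n/r$. Hence the exponents in \eqref{X} are optimal, even in a ball.
\end{remark}

\subsection{Description of the boundary}
Let $L\in(0,\frac12]$, to be fixed in Proposition~\ref{prop:rec}. We cover $\partial\Omega$ by finitely many charts in which, after a rigid motion, $\Omega$ is the region above the graph of a $C^{1,\alpha}$ function $a$ with $|\nabla a|\le L$. Rigid motions preserve Definition~\ref{def}. We regard $\nabla a$ as a vector of $\R^n$ with last component zero, and we set $\Phi(x)=(x',x_n+a(x'))$ and $\tilde g=g\circ\Phi$. Then $\det\nabla\Phi=1$ and
\[
(\nabla\bu)\circ\Phi=\nabla\tu\,\bM,\qquad\bM:=\mathbf I-\be_n\otimes\nabla a .
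\]
The letters $Q,R$ denote cubes of $\R^{n-1}$. They are always so small, and so far inside a chart, that all sets constructed from them stay in that chart. We put
\begin{gather*}
U_Q=3Q\times(0,3\ell(Q)),\qquad\Omega_Q=\Phi(U_Q),\qquad A_Q=\mean{\nabla a}_{3Q},\\
\beta_Q^2=\fint_{3Q}|\nabla a-A_Q|^2,\qquad\mu_Q=\ell(Q)^{n-2}\beta_Q^2 .
\end{gather*}
Let $N\ge2$ be a power of $2$, also fixed in Proposition~\ref{prop:rec}. The \emph{children} of $Q$ are its $N^{n-1}$ congruent subcubes. The \emph{tree} $\cT(Q_0)$ consists of $Q_0$ and all its descendants. Its $k$-th generation has side length $\ell_k=N^{-k}\ell_0$, where $\ell_0=\ell(Q_0)$.

We have $|\bnu(\Phi(x',0))-\bnu(\Phi(y',0))|\sim|\nabla a(x')-\nabla a(y')|$ and
\begin{equation}\label{mu}
\mu_Q\sim\ell(Q)^{-n}\iint_{3Q\times3Q}|\nabla a(x')-\nabla a(y')|^2\,dx'dy' .
\end{equation}
The sum of $\ell(Q)^{-n}$ over those $Q\in\cT(R)$ with $x',y'\in3Q$ is at most $C|x'-y'|^{-n}$, and it is at least $c|x'-y'|^{-n}$ if $x',y'\in R$. Therefore \eqref{M} is equivalent to the existence of $K$ such that
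\begin{equation}\label{M'}
\sum_{Q\in\cT(R)}\mu_Q\le K\ell(R)^{n-2}\qquad\text{for all sufficiently small cubes }R.
\end{equation}

\begin{remark}\label{rem:ex}
Testing \eqref{T} with cut-off functions gives \eqref{M}. Both conditions hold if $\alpha>\frac12$. Where $a$ depends only on $x_1$, condition \eqref{M} means $a'\in W^{1/2,2}$. So it holds for $a=|x_1|^{1+\alpha}$ with any $\alpha>0$, and it fails for the $C^{1,1/2}$ function with $a'=\sum_k2^{-k/2}\cos(2^kx_1)$.

To separate the two conditions, let $\alpha<\frac12$ and take disjoint intervals $I_j\subset(0,1)$ of length $e^{-j^5}$, with cut-off functions $\chi_j\in C_0^\infty(I_j)$. Let $a'=\sum_j\lambda_j\chi_j\sin(k_jx_1)$, where $\lambda_j^2k_j|I_j|=j^{-4}$ and $k_j\ge|I_j|^{-1}$ is so large that $\lambda_jk_j^\alpha\le j^{-2}$. Then $a'\in C^{0,\alpha}\cap W^{1/2,2}$, so \eqref{M} holds. For a logarithmic cut-off function in $x_1$ which equals $1$ on $I_j$, the left-hand side of \eqref{T} is at least $cj^{-4}$, while the right-hand side is at most $Cj^{-5}$.
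\end{remark}

\section{Proof of the main results}

We never differentiate the system along the curved boundary, and we do not regularize $\bS$. We first prove a decay estimate at a flat boundary and transfer it to $\bu$ by comparison. Comparison with an error measured by the oscillation of the normal is used for Schauder estimates in \cite{BCDS}, and differentiability is derived from comparison estimates in \cite{KM}. Here no pointwise regularity is available for the comparison maps, so the decay holds only after summation over a layer of cubes. Proposition~\ref{prop:Z} extracts from it the control needed for both directions of Theorem~\ref{thm:MT}.

\subsection{Estimates in the interior and at a flat boundary}
We start with a difference quotient estimate of a standard type (cf.~\cite{DE}).

\begin{lemma}\label{lem:dq}
Let $U$ be a cube of side $\ell$, let $\bff$ be smooth, and let $\bv\in W^{1,p}(U)$ solve $-\divo\bS(\bD\bv)=\bff$ in $U$. Let $\bl$ be affine, $\bw=\bv-\bl$ and $\bP=\bD\bl$. Let $\eta$ be smooth with $0\le\eta\le1$ and $\ell|\nabla\eta|+\ell^2|\nabla^2\eta|\le C$. Assume one of the following:
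\begin{itemize}
\item[(a)] $\eta\in C_0^\infty(U)$ and $i\le n$;
\item[(b)] $\bw=\mathbf 0$ on the bottom face of $U$, $\eta$ vanishes near the other faces, and $i<n$.
\end{itemize}
Then
\[
\int_U\eta^2|\partial_i\bF(\bD\bv)|^2\le\frac C{\ell^2}\int_U\vp_{|\bP|}(|\nabla\bw|)+C\Big|\int_U\eta^2\partial_i\bff\cdot\partial_i\bw\Big| .
\]
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$. For small $h>0$ put $d^\pm g=h^{-1}(g(\cdot\pm h\be_i)-g)$ and $\bz=\eta\,d^+\bw\in W^{1,p}_0(U)$. Let
\[
I=\int\eta^2|d^+\bF(\bD\bv)|^2,\qquad H=\int_U\vp_{|\bP|}(|\nabla\bw|),\qquad m=|\bD\bw|+|\bD\bw(\cdot+h\be_i)| .
\]
By Jensen's inequality, $\int_{\{\eta>0\}}\vp_{|\bP|}(m+|d^+\bw|)\le CH$. Testing with $d^-(\eta^2d^+\bw)$ gives
\[
I\le C|I_1|+C\Big|\int\eta^2d^+\bff\cdot d^+\bw\Big|,\qquad I_1=\int d^+\bS(\bD\bv)\cdot(\bz\otimes\nabla\eta).
\]
If $p\ge2$, then $|d^+\bS(\bD\bv)|\le C(\delta+|\bP|+m)^{(p-2)/2}|d^+\bF(\bD\bv)|$, and \eqref{phi} yields $|I_1|\le\eps I+c_\eps H$.

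If $p<2$, we write $I_1=\int(\bS(\bD\bv)-\bS(\bP))\cdot d^-(\bz\otimes\nabla\eta)$. The inequalities of Young, Jensen and Poincar\'e, together with \eqref{K2}, give $|I_1|\le c_\eps H+\eps\int\vp_{|\bP|}(|\bD\bz|)$. We have $|\bD\bz|\le\eta|d^+\bD\bv|+C|d^+\bw|$. Moreover, for $t=\eta|d^+\bD\bv|$,
\[
\vp_{|\bP|}(t)\le\vp_{|\bP|}(m)+C(\delta+|\bP|+m)^{p-2}t^2\le\vp_{|\bP|}(m)+C\eta^2|d^+\bF(\bD\bv)|^2 .
\]
Hence $|I_1|\le C\eps I+c_\eps H$. In both cases we absorb $I$ and let $h\to0$.
\end{proof}

For a cube $U$ with bottom face in $\{x_n=0\}$ we define the excess
\[
\cE(\bv,U)=\min_{\bb\in\R^n}\int_U|\bV(\nabla\bv)-\bV(\bb\otimes\be_n)|^2 .
\]
Note that $|(\bb\otimes\be_n)^\sym|\sim|\bb|$. If $\bv$ vanishes on the bottom face, then \eqref{K2}, applied to $\bv-x_n\bb$, shows that for every $\bb$
\begin{equation}\label{EF}
\cE(\bv,U)\le C\int_U|\bF(\bD\bv)-\bF(\bb\otimes\be_n)|^2 .
\end{equation}
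The next lemma bounds the excess by tangential derivatives alone. It replaces the integration by parts which recovers the normal derivative in \cite{BR,SS}.

\begin{lemma}\label{lem:tp}
Let $U=Q\times(0,\ell)$ be a cube. Let $\bv\in W^{1,p}(U)$ solve $\divo\bS(\bD\bv)=\mathbf 0$ in $U$ and vanish on the bottom face, and assume $g:=|\nabla'\bF(\bD\bv)|\in L^2(U)$. Then for $\tau\in\{\frac12,\frac14,\dots\}$
\[
\ell^{-2}\cE(\bv,U)\le C\tau^\gamma\int_Ug^2+C\int_{U\cap\{x_n>\tau\ell\}}g^2 .
\]
\end{lemma}

\begin{proof}
Let $\ell=1$. For $\tau\in(0,1]$ put $\omega(s)=\tau^\gamma$ if $s<\tau$ and $\omega(s)=1$ otherwise. We first find $\bB=(\bb\otimes\be_n)^\sym$ such that
\begin{equation}\label{wp}
\int_U\omega(x_n)|\bF(\bD\bv)-\bF(\bB)|^2\le C\int_U\omega(x_n)g^2 .
\end{equation}
Define the symmetric tensor $\bP(s)$ by $\bF(\bP(s))=\int_Q\bF(\bD\bv(x',s))\,dx'$. Integrating over the slice $x_n=s$, set
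\[
G(s)=\int_Qg^2,\qquad\chi(s)=\int_Q|\bD\bv-\bP(s)|,\qquad\chi^*(s)=\int_Q|\bS(\bD\bv)-\bS(\bP(s))| .
\]
The inequalities of Jensen and Poincar\'e give
\begin{equation}\label{slice}
\vp_{|\bP(s)|}(\chi(s))+\vp^*_{|\bP(s)|}(\chi^*(s))\le C\int_Q|\bF(\bD\bv)-\bF(\bP(s))|^2\le CG(s).
\end{equation}
Fix $\eta\in C_0^\infty(Q)$ with $\int\eta=1$, and let $i,j<n$. Since $\partial_nv^i=2D_{in}\bv-\partial_iv^n$, $\partial_nv^n=D_{nn}\bv$ and $\bv(\cdot,0)=\mathbf 0$, we have
\[
\int_Q\eta\,D_{ij}\bv(x',s)\,dx'=-\int_0^s\!\!\int_Q\big(\partial_j\eta\,D_{in}\bv+\partial_i\eta\,D_{jn}\bv+(s-x_n)\partial_i\partial_j\eta\,D_{nn}\bv\big)\,dx'dx_n .
\]
The derivatives of $\eta$ have mean zero, so on the right we may subtract $\bP(x_n)$ from $\bD\bv$. Thus
\[
|P_{ij}(s)|\le C\Big(\chi(s)+\int_0^1\chi\Big),\qquad i,j<n .
\]
By the system, $\mathbf t(s)=\int_Q\eta\,\bS(\bD\bv)\be_n\,dx'$ has the derivative $\sum_{i<n}\int_Q\partial_i\eta\,\bS(\bD\bv)\be_i\,dx'$, which is bounded by $C\chi^*(s)$. The map $\bb\mapsto\bS(\bb\otimes\be_n)\be_n$ is continuous and coercive, hence onto. We choose $\bb$ with $\bS(\bB)\be_n=\mathbf t(0)$ and obtain
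\[
|(\bS(\bP(s))-\bS(\bB))\be_n|\le C\Big(\chi^*(s)+\int_0^1\chi^*\Big).
\]
Let $y(s)=|\bF(\bP(s))-\bF(\bB)|^2$. Since $B_{ij}=0$ for $i,j<n$, \eqref{S} implies
\[
y\le C|\bS(\bP)-\bS(\bB)|\sum_{i,j<n}|P_{ij}|+C|(\bS(\bP)-\bS(\bB))\be_n|\,|\bP-\bB| .
\]
With $k=\vp_{|\bB|}(\chi)+\vp^*_{|\bB|}(\chi^*)$, Young's inequality now gives
\[
y(s)\le Ck(s)+C\vp_{|\bB|}\Big(\int_0^1\chi\Big)+C\vp^*_{|\bB|}\Big(\int_0^1\chi^*\Big)\le Ck(s)+C\int_0^1\omega k .
\]
In the last step we split the integrals at $\tau$ and used \eqref{gain} and Jensen's inequality. By \eqref{shift} and \eqref{slice}, $k\le c_\eps G+\eps y$. Multiplying by $\omega$, integrating and absorbing, we get $\int\omega y\le C\int\omega G$. Together with \eqref{slice} this is \eqref{wp}.

Now tile $Q\times(0,2\tau)$ by cubes $U'$ of side $2\tau$. The rescaled inequality \eqref{wp} with $\omega\equiv1$ provides $\bB'$ with $\int_{U'}|\bF(\bD\bv)-\bF(\bB')|^2\le C\tau^2\int_{U'}g^2$. Comparing $\bF(\bB')$ and $\bF(\bB)$ on the upper half of $U'$ yields
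\[
\int_{U'}|\bF(\bD\bv)-\bF(\bB)|^2\le C\tau^2\int_{U'}g^2+C\int_{U'\cap\{x_n>\tau\}}|\bF(\bD\bv)-\bF(\bB)|^2 .
\]
We sum over $U'$ and conclude by \eqref{wp} and \eqref{EF}.
\end{proof}

A hole-filling argument in the manner of Widman \cite{W} now gives the decay.

\begin{proposition}\label{prop:flat}
Let $\bv\in W^{1,p}(U_Q)$ solve $\divo\bS(\bD\bv)=\mathbf 0$ in $U_Q$ and vanish on the bottom face. Let $\Theta_k=\sum_R\ell(R)^{-2}\cE(\bv,U_R)$, where $R$ runs through the dyadic subcubes of $Q$ of side $2^{-k}\ell(Q)$. Then $\Theta_j\le C\Theta_0/j$ for all $j\ge1$.
\end{proposition}

\begin{proof}
Let $\Sigma_k$ be the union of the cubes $U_R$ occurring in $\Theta_k$, and let $\Gamma_k=\int_{\Sigma_k}g^2$ with $g=|\nabla'\bF(\bD\bv)|$. The sets $\Sigma_k$ decrease. We apply Lemma~\ref{lem:dq}(b) on $U_R$, with $\bl=x_n\bb$ and $\eta=1$ on $2R\times(0,2\ell(R))$. This gives $\Gamma_{k+1}\le C\Theta_k$ for $k\ge0$. By Lemma~\ref{lem:tp}, for $k\ge1$,
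\[
\Theta_k\le C\tau^\gamma\Gamma_k+C\int_{\Sigma_k\cap\{x_n>3\tau2^{-k}\ell(Q)\}}g^2 .
\]
Each point lies in at most $\log_2(1/\tau)$ of the last domains of integration. Hence
\[
\sum_{k=2}^{j+1}\Gamma_k\le C\tau^\gamma\sum_{k=1}^j\Gamma_k+C\log(1/\tau)\,\Gamma_1 .
\]
Fixing $\tau$ small, we get $j\Gamma_j\le\sum_{k=1}^j\Gamma_k\le C\Gamma_1\le C\Theta_0$. Finally, $\Theta_j\le C\Gamma_j$.
\end{proof}

\subsection{Comparison near a curved boundary}
Let $\bu$ be the weak solution of \eqref{eq}. For a cube $Q$ of side $\ell$, choose a minimizer $\bb_Q$ in $\cE(\tu,U_Q)$ and set
\[
E_Q=\frac{\cE(\tu,U_Q)}{|U_Q|},\quad Y_Q=|\bV(\bb_Q\otimes\be_n)|^2,\quad e_Q=\ell^{n-2}E_Q,\quad y_Q=\ell^{n-2}(\delta^p+Y_Q).
\]
Since $\sigma<2/p'$, we have $\frac1q<\frac1{p'}+\frac1n$. We fix $q_0\in(1,q)$ with the same property and put
\[
d_Q=\ell^{n-2+p'}\Big(\fint_{U_Q}|\tf|^{q_0}\Big)^{p'/q_0},\qquad
h_Q=\begin{cases}d_Q&\text{if }p\ge2,\\ d_Q+y_Q^{1-2/p'}d_Q^{2/p'}&\text{if }p<2.\end{cases}
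\]

\begin{proposition}\label{prop:rec}
There are $N$ and $L$, depending only on $n$, $q$ and the characteristics of $\bS$, such that for every $Q$
\begin{equation}\label{rec}
\sum_{Q'\text{ child of }Q}e_{Q'}\le\tfrac14e_Q+C(\mu_QY_Q+h_Q).
\end{equation}
\end{proposition}

\begin{proof}
We write $\bb=\bb_Q$, $\bB=\bb\otimes\be_n$ and $\bM_Q=\mathbf I-\be_n\otimes A_Q$. All averages are taken over $U_Q$. Let $\bv\in\tu+W^{1,p}_0(U_Q)$ solve the frozen system
\[
\fint\bS(\nabla\bv\,\bM_Q)\cdot(\nabla\bw\,\bM_Q)=0\qquad\text{for all }\bw\in W^{1,p}_0(U_Q).
\]
The substitution $\bv=\bM_Q^\top\hat\bv$ turns $(\nabla\bv\,\bM_Q)^\sym$ into $\bM_Q^\top\bD\hat\bv\,\bM_Q$. It turns the frozen system into $\divo\hat\bS(\bD\hat\bv)=\mathbf 0$, where $\hat\bS(\bP)=\bM_Q\bS(\bM_Q^\top\bP\bM_Q)\bM_Q^\top$ has $(p,\delta)$-structure with comparable constants. It changes $\cE$ only by bounded factors. Therefore Proposition~\ref{prop:flat} applies to $\bv$, and \eqref{K2} holds for $\bz:=\tu-\bv$ with $(\nabla\bz\,\bM_Q)^\sym$ in place of $\bD\bz$.

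Call a quantity \emph{small} if, for every $\eps>0$, it is bounded by
\[
\eps E_Q+c_\eps\big(\beta_Q^2Y_Q+\ell^{2-n}h_Q\big)
\]
as soon as $L$ is below a threshold depending on $\eps$. We have $|(\bB\bM_Q)^\sym|\sim|\bb|$ and $\fint|\bF(\nabla\tu\,\bM_Q)-\bF(\bB\bM_Q)|^2\le CE_Q$. By \eqref{shift}, the smallness of an average $\fint\vp_\lambda(\,\cdot\,)$ or $\fint\vp^*_\lambda(\,\cdot\,)$ therefore does not depend on which of the shifts $|\bb|$, $|\nabla\tu|$, $|(\nabla\tu\,\bM_Q)^\sym|$ is used for $\lambda$.

Since $|\nabla a-A_Q|\le2L\le1$, \eqref{phi} and convexity give
\begin{equation}\label{geo}
\fint\vp_{|\bb|}(|\nabla\tu|\,|\nabla a-A_Q|)\le C\beta_Q^2Y_Q+CLE_Q .
\end{equation}
In particular,
\begin{equation}\label{osc}
\fint|\bF(\nabla\tu\,\bM)-\bF(\bB\bM_Q)|^2\le C(E_Q+\beta_Q^2Y_Q).
\end{equation}
Put
\[
\omega_1=|\bS(\nabla\tu\,\bM)-\bS(\nabla\tu\,\bM_Q)|,\qquad\omega_2=|\nabla a-A_Q|\,|\bS(\nabla\tu\,\bM)-\bS(\bB\bM_Q)| .
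\]
By \eqref{geo} and \eqref{V}, $\fint|\bF(\nabla\tu\,\bM)-\bF(\nabla\tu\,\bM_Q)|^2$ is small. Hence $\fint\vp^*_{|\bb|}(\omega_1)$ is small by \eqref{S}. By \eqref{osc}, $\fint\vp^*_{|\bb|}(\omega_2)\le CL(E_Q+\beta_Q^2Y_Q)$ is small as well.

Let $I_1=\fint|\bF(\nabla\tu\,\bM_Q)-\bF(\nabla\bv\,\bM_Q)|^2$ and $I_2=\fint\vp_{|\bb|}(|\nabla\bz|)$. We have $\fint\bS(\nabla\tu\,\bM)\cdot(\nabla\bz\,\bM)=\fint\tf\cdot\bz$, and both $\nabla\bz\,\bM$ and $\nabla\bz\,\bM_Q$ have mean zero. So we may subtract the constant $\bS(\bB\bM_Q)$ in both systems, and we obtain
\[
I_1\le C\fint(\omega_1+\omega_2)|\nabla\bz|+C\Big|\fint\tf\cdot\bz\Big| .
\]
By Sobolev's inequality the last term is at most $CG(\fint|\nabla\bz|^p)^{1/p}$, where $G^{p'}=\ell^{2-n}d_Q$. If $p\ge2$, this is bounded by $\eps I_2+c_\eps G^{p'}$. If $p<2$, the function $t\mapsto\vp_{|\bb|}(t^{1/p})$ is convex, so we get the bound $\eps I_2+c_\eps\vp^*_{|\bb|}(G)$, and $\vp^*_{|\bb|}(G)\le C\ell^{2-n}h_Q$ by \eqref{phi}.

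Thus, for every $\eps'>0$, the difference $I_1-\eps'I_2$ is bounded by a small quantity. On the other hand, \eqref{K2} and \eqref{shift} give $I_2\le c_\eps I_1+\eps E_Q$. Choosing $\eps'=(2c_\eps)^{-1}$, we see that $I_2$ is small. Hence so is $I_3:=\fint|\bV(\nabla\tu)-\bV(\nabla\bv)|^2$.

For $N=2^j$, Proposition~\ref{prop:flat} and the triangle inequality yield
\[
\sum_{Q'}e_{Q'}\le\frac Cj\,e_Q+CN^2\ell^{n-2}I_3 .
\]
We fix $j$ with $C/j\le\frac18$, then $\eps$ with $CN^2\eps\le\frac18$, and finally $L$.
\end{proof}

\subsection{Summation over the tree}
In this subsection constants may also depend on $\alpha$ and on the H\"older seminorm of $\nabla a$. We fix $Q_0$ and truncate $\cT(Q_0)$ after finitely many generations. All sums and sequences refer to the truncated tree, and no constant depends on the truncation. Put
\[
\mu(R)=\sum_{Q\subset R}\mu_Q,\qquad\|\xi\|_\mu^2=\sum_Q\mu_Q\xi_Q^2,\qquad\Lambda=\sum_Q\mu_QY_Q .
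\]
Let $K$ be any number with $\mu(R)\le K\ell(R)^{n-2}$ for all $R$ in the truncated tree. For sequences $\xi\ge0$ we define the subadditive operator
\[
(T\xi)_Q=\sum_{R\supsetneq Q}\big(\ell(R)^{2-n}\xi_R\big)^{1/2}.
\]
For a child $Q'$ of $Q$, the minimality of $\bb_{Q'}$ gives $|\bV(\bb_{Q'}\otimes\be_n)-\bV(\bb_Q\otimes\be_n)|^2\le4N^nE_Q$. Hence
\begin{equation}\label{Z}
|Y_Q^{1/2}-Y_{Q_0}^{1/2}|\le Z_Q,\qquad Z:=2N^{n/2}\,Te .
\end{equation}

We now fix an exponent $t$. If $q=p'$, we assume \eqref{T} and take $t=1$. If $q<p'$, we take $t\in(\frac12,1)$ so close to $1$ that
\begin{equation}\label{t}
t\ge q/p',\qquad N^{(n-1)(1/t-1)}\le2 .
\end{equation}
If $p<2$, we also require that the number $\varsigma$ defined by $\frac1t=\frac{1-2/p'}\varsigma+\frac2r$ exceeds $\frac{n-1}{n-2}$. This is possible because $\varsigma\to\frac n{n-2}$ as $t\to1$.

For $t<1$ the following lemma is a discrete form of the trace inequality of Adams \cite{A}.

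\begin{lemma}\label{lem:trace}
We have $\|T\xi\|_\mu^2\le CK|\xi|_t$. If $t=1$, the number $K$ has to be enlarged to a constant depending on $\Omega$.
\end{lemma}

\begin{proof}
Let $t<1$, and put $s=2t<2$, $\zeta_R=\xi_R^{1/2}$ and $m_R=\mu(R)\ell(R)^{2-n}\le K$. Write $R\prec_jR'$ if $R\subset R'$ lies $j$ generations below $R'$. Expanding the square gives
\[
\|T\xi\|_\mu^2\le2\sum_{j\ge0}N^{-j(n-2)/2}\sum_{R'}\zeta_{R'}\sum_{R\prec_jR'}m_R\zeta_R .
\]
Since $\sum_{R\prec_jR'}m_R\le KN^{j(n-2)}$, we have $(\sum_{R\prec_jR'}m_R^{s'})^{1/s'}\le KN^{j(n-2)/s'}$. Applying H\"older's inequality twice, and using $s'>2$ and $n\ge3$, we get
\[
\|T\xi\|_\mu^2\le2K\sum_jN^{-j(n-2)(\frac12-\frac1{s'})}|\zeta|_{s'}|\zeta|_s\le CK|\zeta|_s^2=CK|\xi|_t .
\]

Let $t=1$. Put $g=\sum_R(\ell(R)^{2-n}\xi_R)^{1/2}\eta_R$, where $\eta_R\ge0$ is a cut-off function for $4R$ which equals $1$ on $3R$. The part $g_k$ of generation $k$ satisfies
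\[
\ell_k^{-1}\|g_k\|_2^2+\ell_k\|\nabla g_k\|_2^2\le C\sum_{\ell(R)=\ell_k}\xi_R .
\]
Real interpolation gives $\|g\|^2_{W^{1/2,2}(\R^{n-1})}\le C|\xi|_1$. Since $g\ge(T\xi)_Q$ on $3Q$, the claim follows from \eqref{mu} and \eqref{T}.
\end{proof}

The key estimate is the following. The term containing $\Lambda$ carries a small factor although $K$ is not small.

\begin{proposition}\label{prop:Z}
There are $\vartheta>0$ and $\ell_*>0$, independent of $K$, such that for $\ell_0\le\ell_*$
\[
\|Z\|_\mu^2\le CK\big(e_{Q_0}+|h|_t+\ell_0^\vartheta(y_{Q_0}+\Lambda)\big).
\]
\end{proposition}

\begin{proof}
For a child $Q'$ of $Q$ let $\pi_{Q'}=e_{Q'}/\sum_{Q''}e_{Q''}$, where the sum runs over the children of $Q$. If this sum vanishes, let $\pi_{Q'}=N^{1-n}$. Define the linear operator $\Pi$ by $(\Pi\xi)_{Q'}=\pi_{Q'}\xi_Q$ and $(\Pi\xi)_{Q_0}=0$. Then $|\Pi\xi|_1\le|\xi|_1$, and $|\Pi\xi|_t\le2|\xi|_t$ by H\"older's inequality and \eqref{t}.

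Let $\xi^k$ be the restriction of the sequence $(\mu_QY_Q)$ to generation $k$. By \eqref{rec}, $e\le e_{Q_0}1_{\{Q_0\}}+\frac14\Pi e+C\Pi(h+\sum_k\xi^k)$. Iteration gives
\[
e\le\sum_{m\ge0}4^{-m}\Pi^m(e_{Q_0}1_{\{Q_0\}})+C\sum_{m\ge1}4^{-m}\Pi^mh+C\sum_{m\ge1}\sum_{k\ge0}4^{-m}\Pi^m\xi^k .
\]
By Lemma~\ref{lem:trace}, the first two sums contribute at most $C(K(e_{Q_0}+|h|_t))^{1/2}$ to $\|Z\|_\mu$.

The sequence $\Pi^m\xi^k$ is supported in the single generation $k+m$. Hence $(T\Pi^m\xi^k)_Q^2=\ell(R)^{2-n}(\Pi^m\xi^k)_R$, where $R\supsetneq Q$ is the ancestor of $Q$ in that generation, if there is one. We estimate this in two ways. First,
\[
\|T\Pi^m\xi^k\|_\mu^2\le K|\Pi^m\xi^k|_1\le K\Lambda .
\]
Second, let $R'\supset R$ be the ancestor in generation $k$. Then $(\Pi^m\xi^k)_R\le\ell_k^{n-2}\beta_{R'}^2Y_{R'}$. Here $\beta_{R'}\le C\ell_k^\alpha$, and $Y_{R'}^{1/2}\le Y_{Q_0}^{1/2}+Z_Q$ by \eqref{Z}, because $Z_{R'}\le Z_Q$. Thus
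\[
\|T\Pi^m\xi^k\|_\mu^2\le CN^{m(n-2)}\ell_k^{2\alpha}\big(Ky_{Q_0}+\|Z\|_\mu^2\big).
\]
Let $\theta\in(0,1]$ satisfy $N^{\theta(n-2)}=2$, and put $\vartheta=2\alpha\theta$. The geometric mean of the two bounds, with weight $\theta$ on the second, gives
\[
\|T(4^{-m}\Pi^m\xi^k)\|_\mu^2\le C2^{-m}\ell_k^\vartheta\big(Ky_{Q_0}+K\Lambda+\|Z\|_\mu^2\big).
\]
The square roots are summable in $m$ and $k$. Altogether,
\[
\|Z\|_\mu^2\le CK(e_{Q_0}+|h|_t)+C\ell_0^\vartheta\big(Ky_{Q_0}+K\Lambda+\|Z\|_\mu^2\big).
\]
For small $\ell_0$ the last term is absorbed.
\end{proof}

\subsection{Sufficiency of the conditions on the boundary}
In this subsection constants depend on $\Omega$.

\begin{proposition}\label{prop:bdry}
Assume \eqref{M} if $q<p'$, and \eqref{T} if $q=p'$. Then there is $\ell_0>0$, independent of $\bff$ and $\delta$, such that for all cubes $Q_0$ of side $\ell_0$
\[
\sum_{Q\in\cT(Q_0)}(e_Q+\mu_QY_Q)\le C\cR .
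\]
\end{proposition}

\begin{proof}
We work on a truncated tree, with $K$ given by \eqref{M'} and Lemma~\ref{lem:trace}. By \eqref{Z}, $\Lambda\le2Ky_{Q_0}+2\|Z\|_\mu^2$. We fix $\ell_0$ so small that the term $CK\ell_0^\vartheta\Lambda$ from Proposition~\ref{prop:Z} can be absorbed. By \eqref{energy}, $e_{Q_0}+y_{Q_0}\le C\cR$. Summing \eqref{rec} gives $|e|_1\le C(e_{Q_0}+\Lambda+|h|_1)$. Therefore
\begin{equation}\label{eL}
|e|_1+\Lambda\le C(\cR+|h|_t).
\end{equation}

To estimate $h$, let $g=x_n^{-\sigma}|\tf|\,1_{U_{Q_0}}$ and let $\mathcal M$ be the maximal operator. Since $(n-2+p')q/p'=n-\sigma q$, we have for a cube $Q$ of side $\ell$
\[
d_Q^{q/p'}\le C\ell^n\Big(\fint_{U_Q}g^{q_0}\Big)^{q/q_0}\le C\int_{Q\times(\ell/2,\ell)}(\mathcal Mg^{q_0})^{q/q_0}.
\]
The last domains of integration are disjoint. The maximal theorem and \eqref{hardy} give $|d|_t\le|d|_{q/p'}\le C\|\bff\|_X^{p'}$. This settles the case $p\ge2$.

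Let $p<2$. For $Q$ in generation $k$, with $j$-th ancestor $Q^{(j)}$, \eqref{Z} implies
\[
y_Q^{1/2}\le CN^{-k(n-2)/2}y_{Q_0}^{1/2}+C\sum_{j=1}^kN^{-j(n-2)/2}e_{Q^{(j)}}^{1/2}.
\]
Each cube is the $j$-th ancestor of at most $N^{j(n-1)}$ cubes, and $\varsigma>\frac{n-1}{n-2}$. Taking the norm $|\cdot|_{2\varsigma}$, we obtain $|y|_\varsigma\le C(y_{Q_0}+|e|_1)$. By H\"older's inequality,
\[
|h|_t\le C|d|_t+C|y|_\varsigma^{1-2/p'}|d|_{r/p'}^{2/p'}\le\eps|e|_1+c_\eps\cR .
\]
We insert this in \eqref{eL}, absorb $|e|_1$, and remove the truncation.
\end{proof}

For $p>2$ we need the following embedding. Its scalar version is due to Mironescu \cite{Mi}, and a statement of this kind also appears in \cite{BD}.

\begin{lemma}\label{lem:frac}
Let $p>2$, let $U$ be a cube and let $\bu\in W^{1,p}(U)$ satisfy $\bF(\bD\bu)\in W^{1,2}(U)$. Then $[\nabla\bu]_{2/p,p,U}^p\le C\|\nabla\bF(\bD\bu)\|_{2,U}^2$.
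\end{lemma}

\begin{proof}
With the boxes $U(x,\rho)=U\cap(x+(-\rho,\rho)^n)$, Fubini's theorem gives
\[
[g]^p_{2/p,p,U}\sim\int_0^{4\ell(U)}\!\!\int_U\fint_{U(x,\rho)}|g-\mean g_{U(x,\rho)}|^p\,dx\,\frac{d\rho}{\rho^3}.
\]
By Korn's inequality on these boxes, it suffices to estimate $[\bD\bu]_{2/p,p,U}$.

For bounded $g\in W^{1,2}(U)$ we have $|g(x)-g(y)|\le C|x-y|(m(x)+m(y))$ a.e., where $m=\mathcal M(1_U|\nabla g|)$. By symmetry we may restrict the seminorm to the pairs with $m(y)\le m(x)$. Hence
\begin{equation}\label{GN}
[g]_{2/p,p,U}^p\le C\iint_{U\times\R^n}\frac{\min\{\|g\|_\infty,|x-y|m(x)\}^p}{|x-y|^{n+2}}\,dy\,dx\le C\|g\|_\infty^{p-2}\|\nabla g\|_{2,U}^2 .
\end{equation}
Let $\bG=\bF(\bD\bu)$. Take a smooth $\chi$ supported in $[\frac18,2]$, with $0\le\chi\le1$ and $\chi=1$ on $[\frac14,1]$, and put $\bG_k=\chi(2^{-k}|\bG|)\bG$ for $k\in\mathbb Z$. If $\max\{|\bG(x)|,|\bG(y)|\}\in(2^{k-1},2^k]$, then \eqref{V} gives
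\[
|\bD\bu(x)-\bD\bu(y)|^p\le C2^{k(2-p)}|\bG(x)-\bG(y)|^p\le C2^{k(2-p)}|\bG_k(x)-\bG_k(y)|^p .
\]
By \eqref{GN}, $[\bD\bu]^p_{2/p,p,U}\le C\sum_k\|\nabla\bG_k\|_{2,U}^2\le C\|\nabla\bG\|_{2,U}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end} and of {\rm(iii)}$\Rightarrow${\rm(ii)} in Theorem~\ref{thm:MT}]
By density and lower semicontinuity we may assume $\bff\in C_0^\infty(\Omega)$. Choose cubes $U\subset\Omega$ of bounded overlap, with $\ell(U)\sim\dist(U,\partial\Omega)$, such that the cubes $\frac12U$ cover $\Omega$. Choose finitely many cubes $Q_0$ as in Proposition~\ref{prop:bdry} such that the graphs over the cubes $\frac12Q_0$ cover $\partial\Omega$.

Every sufficiently small $U$ is contained in some $\Omega_Q$, where $Q$ belongs to one of the trees and $\ell(Q)\sim\ell(U)$. Each $Q$ occurs a bounded number of times. We use \eqref{osc} and Proposition~\ref{prop:bdry} for these cubes $U$, and \eqref{energy} for the remaining ones. This gives
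\[
\sum_U\ell(U)^{-2}\int_U|\bF(\bD\bu)-\mean{\bF(\bD\bu)}_U|^2\le C\cR .
\]
Apply Lemma~\ref{lem:dq}(a) on each $U$, with $\eta_U=1$ on $\frac12U$ and $\bw_U=\bu-\mean{\nabla\bu}_Ux$. By \eqref{K3} and \eqref{energy},
\begin{equation}\label{glob}
H:=\delta^p+\|\bF(\bD\bu)\|_{W^{1,2}(\Omega)}^2\le C\cR+C\sum_U\sum_{i=1}^n\Big|\int_U\eta_U^2\partial_i\bff\cdot\partial_i\bw_U\Big| .
\end{equation}
Only finitely many terms of the sum are nonzero, so $H<\infty$. We claim that the sum is at most $C\|\bff\|_XH^{1/p}$. Young's inequality then gives \eqref{est}.

Let $p\le2$. From $\partial_j\partial_ku^i=\partial_jD_{ik}\bu+\partial_kD_{ij}\bu-\partial_iD_{jk}\bu$ and the chain rule for $\bV^{-1}$ we get
\[
|\nabla^2\bu|\le C(\delta+|\bD\bu|)^{\frac{2-p}2}|\nabla\bF(\bD\bu)| .
\]
By Sobolev's inequality, $\|\delta+|\bD\bu|\|_{np/(n-2),\Omega}^p\le CH$. H\"older's inequality yields $\|\nabla^2\bu\|_{r',\Omega}\le CH^{1/p}$, where $r'=\frac{np}{n+p-2}$. The same argument proves the last assertion of Theorem~\ref{thm:MT}. After an integration by parts and Poincar\'e's inequality, each term of the sum in \eqref{glob} is at most $C\|\bff\|_{r,U}\|\nabla^2\bu\|_{r',U}$. The claim follows by summation.

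Let $p>2$. The operator $\partial_i$ maps $W^{(p-2)/p,p'}(\R^n)$ into the dual of $W^{2/p,p}(\R^n)$. We apply this, after scaling, to an extension of $\bff-\mean\bff_U$ from $U$ and to $\eta_U^2\partial_i\bw_U$. Together with the fractional Poincar\'e inequality, it bounds each term of the sum by
\[
C[\bff]_{(p-2)/p,p',U}\,[\nabla\bu]_{2/p,p,U}.
\]
The claim follows from Lemma~\ref{lem:frac}, H\"older's inequality and the bounded overlap.
\end{proof}

\subsection{Necessity of the Morrey condition}
We first show that the natural regularity controls $\Lambda$. The system is not used here.

\begin{lemma}\label{lem:low}
If $\bu\in W^{1,p}_0(\Omega)$ and $\bF(\bD\bu)\in W^{1,2}(\Omega)$, then
\[
\sum_{Q\in\cT(Q_0)}\mu_QY_Q\le C\|\nabla\bF(\bD\bu)\|_{2,\Omega}^2 .
\]
\end{lemma}

\begin{proof}
Let $\cT'$ be the union of the trees of the $3^{n-1}$ cubes of side $\ell_0$ which form $3Q_0$. For $Q\in\cT'$ of side $\ell$ put $O_Q=\fint_{\Omega_Q}|\bF(\bD\bu)-\mean{\bF(\bD\bu)}_{\Omega_Q}|^2$. The weighted Poincar\'e inequality $\int_U|g-\mean g_U|^2\le C\int_U\dist(\cdot,\partial U)^2|\nabla g|^2$ on cubes (cf.~\cite{BoS}) gives $O_Q\le C\ell^{-n}\int_{U_Q}x_n^2|\nabla\bF(\bD\bu)|^2\circ\Phi$. Hence
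\begin{equation}\label{O}
\sum_{Q\in\cT'}\ell(Q)^{n-2}O_Q\le C\|\nabla\bF(\bD\bu)\|_{2,\Omega}^2 .
\end{equation}

Let $\bW=\mean{\nabla\bu}_{\Omega_Q}$ and $m=\fint_{\Omega_Q}|\nabla\bu-\bW|$. By \eqref{K3},
\[
\vp_{|\bW^\sym|}(m)\le\fint_{\Omega_Q}\vp_{|\bW^\sym|}(|\nabla\bu-\bW|)\le CO_Q .
\]
Take $0\le\eta\in C_0^\infty(3Q)$ with $\int\eta=1$ and $|\nabla\eta|\le C\ell^{-n}$, and put $\bar A_Q=\int\eta\nabla a$. The function $\tu-\bW\Phi$ has the trace $-\bW(x',a(x'))$ on $3Q$. By the trace and Poincar\'e inequalities in $W^{1,1}(U_Q)$, this trace differs from a constant by at most $C\ell m$ in the mean. Integrating it against $\partial_i\eta$ gives $|\bW(\be_i+\bar A_{Q,i}\be_n)|\le Cm$ for $i<n$.

Thus $\bW':=\bW\be_n\otimes(\be_n-\bar A_Q)$ satisfies $|\bW-\bW'|\le Cm$. Since $\bW'$ has rank at most one, $|\bW'|\sim|\bW'^{\,\sym}|$. Using \eqref{shift} we conclude that
\begin{equation}\label{GQ}
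\fint_{\Omega_Q}|\bV(\nabla\bu)-\bG_Q|^2\le CO_Q,\qquad\text{where }\bG_Q:=\bV(\bW')=:\bg_Q\otimes(\be_n-\bar A_Q).
\end{equation}

If $R$ is a child of $Q$, or a cube of the same generation contained in $3Q$, then $|\Omega_Q\cap\Omega_R|\sim|\Omega_Q|$, and so $|\bG_Q-\bG_R|^2\le C(O_Q+O_R)$. For arbitrary $Q$ and $R$, applying $\bG_Q-\bG_R$ to the vectors $\be_i+\bar A_{R,i}\be_n$ shows that
\[
|\bg_Q|\,|\bar A_R-\bar A_Q|\le C|\bG_Q-\bG_R| .
\]
Let $R_j(x')\in\cT'$ be the cube of generation $j$ containing $x'$. Then $\bar A_{R_j(x')}\to\nabla a(x')$. For $Q\in\cT(Q_0)$ in generation $k$ and a.e.~$x'\in3Q$ we obtain
\[
|\bg_Q|^2|\nabla a(x')-\bar A_Q|^2\le CO_Q+C\Big(\sum_{j\ge k}O_{R_j(x')}^{1/2}\Big)^2\le CO_Q+C\sum_{j\ge k}N^{\frac{j-k}2}O_{R_j(x')} .
\]
Moreover $Y_Q\le4\fint_{U_Q}|\bV(\nabla\tu)|^2\le C(|\bg_Q|^2+O_Q)$ by \eqref{GQ}, and $\beta_Q^2\le\fint_{3Q}|\nabla a-\bar A_Q|^2\le1$. Therefore
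\[
\mu_QY_Q\le C\ell_k^{n-2}O_Q+C\sum_{j\ge k}N^{-\frac{j-k}2}\sum_{\substack{R\in\cT',\ R\subset3Q\\ \ell(R)=\ell_j}}\ell_j^{n-2}O_R .
\]
We sum over $Q$ and use \eqref{O}.
\end{proof}

Next we construct solutions which are almost linear, with a large slope, on a given small cube.

\begin{lemma}\label{lem:test}
Assume {\rm(i)} of Theorem~\ref{thm:MT}. Then there is $H_0<\infty$ with the following property. For every $\eps>0$ there are $m>0$ and $\ell^\eps>0$ such that for every cube $Q_0$ with $\ell_0\le\ell^\eps$ there is $\bff\in X$, vanishing on $\Omega_{Q_0}$, whose solution satisfies
\[
\|\nabla\bF(\bD\bu)\|_{2,\Omega}^2\le H_0,\qquad e_{Q_0}\le\eps m,\qquad y_{Q_0}\sim\ell_0^{n-2}Y_{Q_0}\sim m .
\]
The constants in $\sim$ do not depend on $\eps$.
\end{lemma}

\begin{proof}
By (i), lower semicontinuity and Baire's theorem, there is a closed ball in $X$ on which $\|\nabla\bF(\bD\bu)\|_{2,\Omega}^2$ is bounded by some $H_0$. Let $\eps_0$ be its radius. By density we may assume that its center $\bff_0$ lies in $C_0^\infty(\Omega)$. The corresponding solution satisfies $\bD\bu_0\in L^{np/(n-2)}(\Omega)$.

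Let $x_0$ be the boundary point above the center of $Q_0$. Let $B$ be a ball about $x_0$ of radius $c(n)\ell_0$ such that $\Omega_{Q_0}\subset\frac14B$. Take a standard cut-off function $\zeta\in C_0^\infty(\frac34B)$ with $\zeta=1$ on $\frac12B$. For $\lambda\ge\delta$ put
\[
\bw=\lambda\zeta\,(x_n-a(x'))\,\be_1,\qquad\bw_0=\lambda\zeta\,\big((x-x_0)\cdot(\be_n-\nabla a(x_0'))\big)\,\be_1 .
\]
Then $\bw\in W^{1,p}_0(\Omega)$, and
\[
|\nabla\bw_0|+\ell_0|\nabla^2\bw_0|\le C\lambda,\qquad|\nabla\bw-\nabla\bw_0|\le C(\Omega)\lambda\ell_0^\alpha .
\]
Let $\bG$ be the mollification of $\bS(\bD\bw_0)$ at scale $\kappa\ell_0$, with $\kappa$ small. It is supported in $B$ and constant on $\frac14B$. Since $|\nabla^k\bG|\le c_\kappa\lambda^{p-1}\ell_0^{-k}$ for $k=1,2$, we have
\[
\|\divo\bG\|_X\le c_\kappa\lambda^{p-1}\ell_0^{n/q-\sigma-1}=c_\kappa(\lambda^p\ell_0^{n-2})^{1/p'} .
\]
Choose $m=m(\kappa)$ with $c_\kappa m^{1/p'}=\eps_0$, and define $\lambda$ by $\lambda^p\ell_0^{n-2}=m$. Then $\lambda\to\infty$ as $\ell_0\to0$. The datum $\bff=\bff_0-\divo\bG$ lies in the ball above, and it vanishes on $\Omega_{Q_0}$ if $\ell_0$ is small. Let $\bu$ be its solution.

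We write $o(1)$ for quantities which become arbitrarily small, uniformly in $Q_0$, when first $\kappa$ and then $\ell_0$ are taken small. Let $B'=B\cap\Omega$. Since $\lambda^p\ell_0^n=m\ell_0^2$, H\"older's inequality and the absolute continuity of the integral give
\[
\int_{B'}(\delta+|\bD\bu_0|)^p=o(1)\lambda^p\ell_0^n .
\]
The tensor $\bH=\bG+\bS(\bD\bu_0)-\bS(\bD\bu_0+\bD\bw)$ vanishes outside $B$. By Definition~\ref{def}, with $s=\min\{1,p-1\}$ and for symmetric $\bP,\bQ$,
\[
|\bS(\bP)-\bS(\bQ)|\le C(\delta+|\bP|+|\bQ|)^{p-1-s}|\bP-\bQ|^s .
\]
We apply this to $\bG-\bS(\bD\bw)$, to $\bS(\bD\bw)-\bS(\bD\bw+\bD\bu_0)$ and to $\bS(\bD\bu_0)$, and find $\int_{B'}|\bH|^{p'}=o(1)\lambda^p\ell_0^n$.

Put $\bz=\bu-\bu_0-\bw$ and $\Xi=\lambda^{-p}\ell_0^{-n}\int_{B'}|\bD\bz|^p$. Testing the systems for $\bu$ and $\bu_0$ with $\bz$ gives
\[
\int_\Omega\vp_{|\bD\bu_0+\bD\bw|}(|\bD\bz|)\le C\int_{B'}\bH\cdot\bD\bz\le o(1)\lambda^p\ell_0^n\,\Xi^{1/p}.
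\]
By \eqref{phi}, $t^p\le c_{\eps'}\vp_{\lambda'}(t)+\eps'(\delta+\lambda')^p$ for all $t,\lambda'\ge0$ and $\eps'>0$. Hence $\Xi\le c_{\eps'}o(1)\,\Xi^{1/p}+C\eps'$, which shows that $\Xi=o(1)$.

Thus $\int_{B'}|\bD(\bu-\bw)|^p=o(1)\lambda^p\ell_0^n$. By \eqref{K2}, applied on $B$ to the extension by zero, the same holds for $\nabla(\bu-\bw)$. Since $\tilde\bw=\lambda x_n\be_1$ on $U_{Q_0}$, it follows that
\[
\fint_{U_{Q_0}}|\bV(\nabla\tu)-\bV(\lambda\be_1\otimes\be_n)|^2=o(1)\lambda^p .
\]
Therefore $E_{Q_0}=o(1)\lambda^p$ and $\delta^p+Y_{Q_0}\sim Y_{Q_0}\sim\lambda^p$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:MT}]
We have shown that (iii) implies (ii), and (ii) clearly implies (i). Assume (i).

Let $Q_*$ be a cube with $\ell(Q_*)\le\min\{\ell_*,\ell^\eps\}$, where $\eps$ is chosen below, and truncate $\cT(Q_*)$ after finitely many generations. Let $K$ be the maximum of $\mu(R)\ell(R)^{2-n}$ over this finite tree, and let $Q_0$ be a cube where it is attained. From now on we work on the part of the truncated tree contained in $Q_0$. The number $K$ is admissible there, and $\mu(Q_0)=K\ell_0^{n-2}$.

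Let $\bu$ be the solution given by Lemma~\ref{lem:test} for $Q_0$. Then $h=0$, and $\Lambda\le CH_0$ by Lemma~\ref{lem:low}. Proposition~\ref{prop:Z} gives
\[
\|Z\|_\mu^2\le CK\big(\eps m+\ell_0^\vartheta(m+H_0)\big).
\]
We first fix $\eps$ small, which determines $m$. Then we require $\ell(Q_*)$ to be so small that the right-hand side is at most $\frac14K\ell_0^{n-2}Y_{Q_0}$. These choices do not depend on $K$, on $Q_*$ or on the truncation. By \eqref{Z},
\[
\big(K\ell_0^{n-2}Y_{Q_0}\big)^{1/2}=\big(\mu(Q_0)Y_{Q_0}\big)^{1/2}\le\Lambda^{1/2}+\|Z\|_\mu\le\Lambda^{1/2}+\tfrac12\big(K\ell_0^{n-2}Y_{Q_0}\big)^{1/2}.
\]
Hence $K\le CH_0/m$. Removing the truncation, we obtain \eqref{M'} for all sufficiently small cubes $Q_*$, and this is (iii).
\end{proof}

\end{document}
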